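# A short proof of the Gómez–Petite theorem on automorphisms of Toeplitz subshifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over any free exact odometer of a countably infinite group $G$, Gómez and Petite construct Toeplitz subshifts whose automorphism group lies between two explicit subgroups of $G$. We give a one-page proof from first principles, and show that their upper bound is attained. The subshift is defined by congruences on distances in the odometer, so its fibres and its symmetries can be read off from the definition. As a consequence, the smallest automorphism group of a Toeplitz subshift over such an odometer is the FC-centre of $G$.

## 1. Introduction

Let $G$ be a countably infinite residually finite group. Let $(G_n)_{n\ge0}$ be a *scale*, that is, a decreasing sequence of finite-index normal subgroups with trivial intersection. The *odometer* is the compact group $K=\varprojlim G/G_n$. We regard $G$ as a dense subgroup of $K$, acting by left translation.

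A *subshift* is a closed subset of $A^G$, with $A$ finite, invariant under the shift $(\sigma^ha)(g)=a(gh)$. It is a *Toeplitz subshift over $K$* if it is minimal and has a factor map onto $K$ with at least one singleton fibre. We write $\operatorname{Aut}(X)$ for the group of homeomorphisms of $X$ that commute with the action of $G$.

### The known result

**Theorem (Gómez–Petite [GP, Theorem 4.1]).** *Let $\zeta_0=1,\zeta_1,\dots,\zeta_s\in K$ lie in distinct $G$-orbits, and put*
$$H=\{g\in G:\ \zeta_ig\zeta_i^{-1}\in G\text{ for all }i\}=\bigcap_{i=0}^s\zeta_i^{-1}G\zeta_i .$$
*There are $g_0=1,g_1,\dots,g_s\in G$ and a Toeplitz subshift $X$ with maximal equicontinuous factor $K$ such that*
$$Z(G)\le C_G(\Theta)\le \operatorname{Aut}(X)\le H. \tag{1}$$
*Here $\Theta=\{g_j\zeta_i: i+j\le s\}$, and $C_G(\Theta)$ is its centralizer in $G$.*

To my knowledge, the proof in [GP] is the only one in the literature. It rests on the theory of semicocycle extensions [CP, FK] and has four parts.

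1. It chooses the $g_j$ at separated scales, assigns a different prime to each of the $(s+1)(s+2)/2$ points of $\Theta$, and builds a function discontinuous exactly on $\Theta$.
2. It proves by a case analysis of distances that this function is "invariant under no rotation".
3. It constructs limit points along arithmetic progressions to show that the fibre over $\zeta_i$ has $2^{s+1-i}$ points. This gives the upper bound.
4. It obtains the lower bound by a separate argument with left shifts and a change of base point.

### What is new

For $h\in K$, write $R_h(z)=zh^{-1}$.

**Theorem 1.** *Under the same hypotheses, there is a Toeplitz subshift $X$ with maximal equicontinuous factor $K$ and*
$$\operatorname{Aut}(X)\cong H.$$
*More precisely, each $R_h$ with $h\in H$ lifts to a unique automorphism of $X$, and there are no other automorphisms.*

This implies (1) for *every* choice of $g_1,\dots,g_s$. Indeed, $Z(G)\le C_G(\Theta)$ because $G$ is dense in $K$, and $C_G(\Theta)\le H$ because $\Theta$ contains every $\zeta_i$.

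The two bounds in (1) can differ. For example, let $G=\mathbb Z\rtimes\{\pm1\}$, let $K=\mathbb Z_2\rtimes\{\pm1\}$ be its $2$-adic completion, and let $s=1$ with $\zeta_1$ a reflection outside $G$. Then $C_G(\Theta)$ is trivial, while $H\supseteq\mathbb Z$.

The idea of the proof is to describe a point of $K$ by its logarithmic distances, reduced modulo $i+2$, to the points of $G\zeta_i$. The only undetermined entry is the distance from a point to itself, so the fibre over $\zeta_i$ visibly has $i+2$ points. Since only distances are used, every isometry preserving the orbits $G\zeta_i$ visibly lifts. These two observations give the two inclusions. Semicocycle theory, the auxiliary elements $g_j$, the primes and the distance estimates are not needed.

Section 2 contains the whole proof and uses only elementary point-set topology. The remaining sections are supplements.

- The theorem in [GP] does not restrict the alphabet, but its construction uses two letters. Section 3 shows that two letters suffice here as well.
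- Section 4 recovers the main applications in [GP] and determines the smallest possible automorphism group for every $G$.
- The appendix gives short proofs of the two orbit equivalence results of [GP] for $\mathbb Z^d$, which are independent of the theorem above.

**Credit for ideas.** Telling orbits apart by the size of their fibres is the strategy of [GP]. Earlier uses of exceptional fibres to compute automorphism groups include [CQY, DDMP]. Colouring a residually finite group by parity of depth in a scale appears in [GJS] and [GP]; for $G_n=2^n\mathbb Z$ it gives the period-doubling subshift. Splitting the points of an orbit is familiar from Sturmian systems. Step 3 below is a standard argument, included for completeness.

## 2. Proof of Theorem 1

Deleting repetitions from the scale and inserting $G$ at its start does not change $K$. So assume $G=G_0\supsetneq G_1\supsetneq\cdots$. Let $K_n$ be the kernel of $K\to G/G_n$, and put
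$$v(z,w)=\sup\{n: zK_n=wK_n\}.$$
Then $2^{-v}$ is a metric on $K$ for which left and right translations are isometries. Two facts are immediate from the definition.

* **(U)** If $v(z,w)>v(z,d)$, then $v(w,d)=v(z,d)$.
* **(S)** Each sphere $S_n(z)=\{w:v(z,w)=n\}=z(K_n\setminus K_{n+1})$ is nonempty and open, so it meets every $G$-orbit.

**The construction.** Let $D=G\zeta_0\sqcup\dots\sqcup G\zeta_s$. Since $D$ is countable and $K$ is a Cantor set, $D\ne K$. Put $q=i+2$ on $G\zeta_i$ and $q=1$ on $K\setminus D$. Define
$$X=\Big\{(z,x)\in K\times\prod_{d\in D}\mathbb Z/q(d)\mathbb Z\ :\ x(d)\equiv v(z,d)\ \text{ for all } d\in D\setminus\{z\}\Big\},$$
and let $\pi(z,x)=z$. By (U), failure of the condition at a given $d$ is an open property, so $X$ is compact. Given $z$, every coordinate of $x$ is prescribed, except that $x(z)$ is free when $z\in D$. Hence
$$|\pi^{-1}(z)|=q(z)\qquad\text{for all }z\in K. \tag{2}$$

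Every bijective isometry $T$ of $K$ with $q\circ T=q$ lifts to the homeomorphism
$$\widehat T(z,x)=(Tz,\ x\circ T^{-1}) \tag{3}$$
of $X$, and $T\mapsto\widehat T$ is an injective homomorphism. In particular, the left translations by $G$ lift to an action on $X$, for which $\pi$ is a factor map.

**Step 1: $X$ is a subshift.** First, $x$ determines $z$. Suppose that $(z,x),(z',x)\in X$ and $m=v(z,z')<\infty$. By (S), choose $d\in G$ with $v(z,d)=m+1$. By (U), $v(z',d)=m$. Then $m+1\equiv x(d)\equiv m\pmod 2$, which is absurd.

So, with $A=\prod_{i=0}^s\mathbb Z/(i+2)\mathbb Z$, the continuous equivariant map
$$X\to A^G,\qquad (z,x)\mapsto\big(x(g^{-1}\zeta_0),\dots,x(g^{-1}\zeta_s)\big)_{g\in G}$$
is injective. It identifies $X$ with a subshift.

**Step 2: $X$ is minimal.** By Step 1, a point $(z,x)\in X$ has a base of neighbourhoods
$$V_F=\{(z',x')\in X: x'|_F=x|_F\},\qquad F\subset D\text{ finite}.$$
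Given $F$, choose $n$ larger than $v(z,d)$ for all $d\in F\setminus\{z\}$. If $z\in D$, require also that $n\equiv x(z)\pmod{q(z)}$. Then $\pi^{-1}(S_n(z))\subseteq V_F$ by (U). By (S), every orbit in $X$ therefore meets $V_F$.

As (2) gives singleton fibres, $X$ is a Toeplitz subshift over $K$.

**Step 3: $K$ is the maximal equicontinuous factor.** Let $p$ be a factor map from $X$ to an equicontinuous system, and give that system an invariant metric. Suppose that $\pi(a)=\pi(b)$. Choose $g_k\in G$ such that $g_k\pi(a)$ converges to a point $w\notin D$. By compactness, $g_ka$ and $g_kb$ both converge to the only point over $w$. Thus
$$\operatorname{dist}(p(a),p(b))=\operatorname{dist}(p(g_ka),p(g_kb))\to0,$$
and $p(a)=p(b)$. So $p=\bar p\circ\pi$ for an equivariant map $\bar p$, which is continuous because $\pi$ is a quotient map.

**Step 4: the automorphisms.** For $h\in K$,
$$q\circ R_h=q\iff G\zeta_ih=G\zeta_i\text{ for all }i\iff h\in H. \tag{4}$$
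Left and right translations commute, so (3) gives an embedding $h\mapsto\widehat{R_h}$ of $H$ in $\operatorname{Aut}(X)$.

Conversely, let $\phi\in\operatorname{Aut}(X)$. Step 3 gives $\pi\circ\phi=\bar\phi\circ\pi$, with $\bar\phi:K\to K$ continuous and equivariant. Since $\bar\phi(g)=g\bar\phi(1)$ on the dense set $G$, we have $\bar\phi=R_h$ for some $h\in K$.

As $\phi$ and $R_h$ are bijections, $\phi$ maps $\pi^{-1}(z)$ bijectively onto $\pi^{-1}(R_hz)$. By (2) and (4), $h\in H$. Finally, $\phi$ and $\widehat{R_h}$ agree over $K\setminus D$, where fibres are singletons. By minimality they agree everywhere. ∎

## 3. Two letters suffice

**Proposition 2.** *The subshift in Theorem 1 can be taken inside $\{0,1\}^G$.*

*Proof.* Replace each coordinate $x(d)$ by $1$ if it is zero, and by $0$ otherwise. This maps $X$ onto a minimal system $X'\subseteq K\times\{0,1\}^D$, on which the lifts (3) are still defined. We again write $\pi$ for the projection to $K$. The fibre over $z\notin D$ is a singleton. The fibre over $z\in D$ consists of two points that differ only at the coordinate $z$.

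Steps 3 and 4 apply to $X'$, except for the use of (2). So we need a substitute for counting fibres, and an embedding in $\{0,1\}^G$.

Call a sequence $a_n=(z_n,x_n)$ in $X'$ a *ray to $z$* if $v(z_n,z)=n$ for all $n$. Rays exist by (S). By (U), along a ray to $z$:

$(*)$ $\quad x_n(d)$ is eventually constant for each $d\neq z$; and if $z\in D$, then $x_n(z)=1$ exactly when $q(z)$ divides $n$.

Below, *period* means least eventual period.

*Automorphisms preserve $q$.* A continuous function $f:X'\to\{0,1\}$ depends only on a finite quotient of $K$ and finitely many coordinates in $D$. By $(*)$, for any ray $(a_n)$ to $z$, the number $q(z)$ is the largest period of $(f(a_n))_n$ as $f$ ranges over these functions. An automorphism covering the isometry $R_h$ takes rays to $z$ to rays to $R_hz$. Hence $q\circ R_h=q$, as required in Step 4.

*The embedding.* Put $c(z,x)=\sum_{i=0}^s x(\zeta_i) \bmod 2$. By $(*)$, the period of $c$ along a ray to $z$ is $i+2$ if $z=\zeta_i$, and is $1$ if $z\notin\{\zeta_0,\dots,\zeta_s\}$. We show that the continuous equivariant map $a\mapsto(c(ga))_{g\in G}$ is injective.

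Suppose that $c(ga)=c(gb)$ for all $g$, and put $z=\pi(a)$ and $w=\pi(b)$. By (S), choose $\gamma_n\in G$ with $v(\gamma_nz,1)=n$. Then $(\gamma_na)$ is a ray to $1$, and $(\gamma_nb)$ is a ray to $z^{-1}w$. The period of $c$ along both is therefore $2$, which forces $z=w$.

If $a\ne b$, then $gz=\zeta_i$ for some $g$ and $i$. The points $ga$ and $gb$ differ only at the coordinate $\zeta_i$, so $c(ga)\ne c(gb)$, a contradiction. ∎

## 4. Consequences

### The smallest automorphism group

The *FC-centre* $\mathrm{FC}(G)$ is the subgroup of elements of $G$ with finite conjugacy class.

**Corollary 3.** *Let $G$ and its scale be arbitrary.*

1. *For every Toeplitz subshift $Y$ over $K$, the translations $R_h$ with $h\in\mathrm{FC}(G)$ lift to a copy of $\mathrm{FC}(G)$ in $\operatorname{Aut}(Y)$.*
2. *Some two-letter Toeplitz subshift over $K$ has no other automorphisms.*

*In particular, there is a Toeplitz subshift over $K$ whose only automorphisms are the shifts by central elements if and only if $\mathrm{FC}(G)=Z(G)$.*

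*Proof.* The $K$-conjugacy class of $h\in G$ is the closure of its $G$-conjugacy class. So for $h\in\mathrm{FC}(G)$, the map $z\mapsto zhz^{-1}$ is locally constant and takes values in $G$. Given the factor map $\pi:Y\to K$, put
$$\phi_h(y)=(zh^{-1}z^{-1})\cdot y,\qquad\text{where } z=\pi(y).$$
This map is continuous, commutes with $G$, and covers $R_h$. Moreover $\phi_k\phi_h=\phi_{kh}$ and $\phi_1=\mathrm{id}$. This proves the first assertion.

If $h\in G\setminus\mathrm{FC}(G)$, its centralizer in $K$ is closed and of infinite index, hence nowhere dense. The set $\{\zeta:\zeta h\zeta^{-1}\in G\}$ is a countable union of cosets of that centralizer. By Baire's theorem, some $\zeta\in K\setminus G$ avoids these sets for all such $h$. Then $G\cap\zeta^{-1}G\zeta=\mathrm{FC}(G)$. Apply Proposition 2 with $s=1$ and $\zeta_1=\zeta$.

The last statement follows because, for $h\in G$, the map $R_h$ is a left translation exactly when $h$ is central. ∎

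This contains [GP, Propositions 5.12 and 5.13]. They treat the Heisenberg group, $\mathrm{GL}_m(\mathbb Z)$, $\mathrm{SL}_m(\mathbb Z)$ and $\mathrm{PSL}_m(\mathbb Z)$, for the $2$-adic congruence scale, by an explicit arithmetic construction.

Indeed, in these groups an element $h\in\mathrm{FC}(G)$ commutes with a nonzero power $I+kE_{ij}$ of each elementary matrix $I+E_{ij}$ in $G$. (In $\mathrm{PSL}_m$, a change of sign is excluded by taking traces.) Hence $h$ commutes with all these $E_{ij}$, and so it is central.

### Automorphism group $G$, low complexity and large normalizer

The next statement recovers [GP, Corollary 5.1, Proposition 5.3 and Corollary 5.6]. Let $\Gamma$ be the group of automorphisms of $G$ that preserve every $G_n$. Let $N(X)$ be the normalizer of the $G$-action in $\operatorname{Homeo}(X)$.

**Corollary 4.** *For $s=0$, the subshift $X\subseteq\{0,1\}^G$ of Section 2 has the following properties.*

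1. *$\operatorname{Aut}(X)\cong G$.*
2. *At most $2|F|$ patterns occur on any transversal $F$ of $G/G_n$.*
3. *$N(X)$ contains $G\rtimes\Gamma$. Equality holds if every automorphism of $G$ that extends to a homeomorphism of $K$ lies in $\Gamma$.*

*Proof.* The first assertion is Theorem 1.

By (U), the coset $zK_n$ determines $x(d)$ for every $d\notin zK_n$. There are $|F|$ cosets, and each contains exactly one point of $F^{-1}$. This gives the second assertion.

Each $\psi\in\Gamma$ extends to an isometric automorphism of $K$ preserving $D=G$. It conjugates left and right translation by $g$ to the corresponding translation by $\psi(g)$. So (3) embeds $G\rtimes\Gamma$ in $N(X)$.

Conversely, let $\phi\in N(X)$, so that $\phi(ga)=\psi(g)\phi(a)$ for some automorphism $\psi$ of $G$. Apply Step 3 to $\pi\circ\phi^{\pm1}$, with the action on $K$ twisted by $\psi^{\pm1}$. This gives a homeomorphism $\bar\phi$ of $K$ with $\bar\phi(g)=\psi(g)\bar\phi(1)$, so $\psi$ extends to a homeomorphism of $K$. If $\psi\in\Gamma$, then $\phi$ differs from the lift of $\psi$ by an element of $\operatorname{Aut}(X)\cong G$. ∎

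## Appendix. Orbit equivalent $\mathbb Z^d$-odometers

Let $K,K'$ be $\mathbb Z^d$-odometers. A *continuous orbit equivalence* is a homeomorphism $f:K\to K'$ such that $f(z+g)=f(z)+c(z,g)$ for a continuous map $c:K\times\mathbb Z^d\to\mathbb Z^d$, with $\mathbb Z^d$ discrete, and likewise for $f^{-1}$. Two groups are *commensurable* if they have isomorphic finite-index subgroups.

**Proposition 5 ([GP, Theorem 3.8 and Proposition 3.11]).** *Continuously orbit equivalent $\mathbb Z^d$-odometers have commensurable normalizers. If both are torsion-free, they are isomorphic as groups.*

*Proof.* We begin with the abelian case of the rigidity argument of Cortez and Medynets [CM]. After a translation, $f(0)=0$, so $f(\mathbb Z^d)=\mathbb Z^d$. Choose an open subgroup $U\le K$ on whose cosets the $2d$ functions $c(\cdot,\pm e_j)$ are constant. By the identity $c(z,g+g')=c(z,g)+c(z+g,g')$, every $c(\cdot,g)$ is constant on these cosets. Hence
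$$f(z+g)=f(z)+f(g)\qquad\text{for }z\in U,\ g\in L:=U\cap\mathbb Z^d.$$
As $L$ is dense in $U$, the map $f|_U$ is a topological group isomorphism onto an open subgroup $U'\le K'$. It carries $L$ onto $L'=U'\cap\mathbb Z^d$.

*The torsion-free case.* As a quotient of $\prod_p\mathbb Z_p^d$, the group $K$ is a product over primes of finitely generated $\mathbb Z_p$-modules. If $K$ is torsion-free, these modules are free. The subgroup $U$ is a product of finite-index submodules, which are free of the same ranks. So $K\cong U\cong U'\cong K'$.

*The normalizers.* Let $\Lambda(U,L)$ be the group of topological automorphisms of $U$ that map $L$ onto itself. By restriction to $L$, view it as a subgroup of $\mathrm{GL}_d(\mathbb Q)$. By density of $\mathbb Z^d$, every homeomorphism of $K$ normalizing the action is affine, so $N(K)=K\rtimes\Lambda(K,\mathbb Z^d)$.

Put $\Delta=\Lambda(K,\mathbb Z^d)\cap\Lambda(U,L)$. Give $\mathbb Z^d$ the topology induced by $K$. An endomorphism of $\mathbb Z^d$ that is continuous on the open subgroup $L$ is continuous, and so extends to $K$. It follows that $\Delta$ is both the stabilizer of $L$ in $\Lambda(K,\mathbb Z^d)$ and the stabilizer of $\mathbb Z^d$ in $\Lambda(U,L)$.

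A lattice has only finitely many sublattices and superlattices of a given index, so $\Delta$ has finite index in both groups. Thus $U\rtimes\Delta$ has finite index in both $N(K)$ and $U\rtimes\Lambda(U,L)$. The latter group is isomorphic, via $f$, to $U'\rtimes\Lambda(U',L')$, which is commensurable with $N(K')$ for the same reason. ∎
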